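\documentclass{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\df}{\coloneqq}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\grad}{\nabla}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[A sharp Liouville property of minimal graphs]
{A sharp Liouville property of positive minimal graphs\\ under Poincar\'e inequalities}
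\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete manifold with volume doubling and the $L^2$ Poincar\'e inequality, positive harmonic functions are constant. Q.~Ding proved the same for positive solutions of the minimal surface equation, assuming the $L^1$ Poincar\'e inequality. We show that his theorem fails if $L^1$ is replaced by $L^p$, for every $p>1$, even on manifolds of bounded geometry. We also find the exact range in which it survives. For $1\le p\le 2$, a lower Ricci bound, doubling with growth exponent $Q$, and the $L^p$ Poincar\'e inequality force positive entire minimal graphs to be constant if and only if $(p-1)(Q-2)\le 1$. In particular, under the parabolic Harnack inequality the critical growth is cubic.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

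This paper is concerned with the Liouville property of the minimal surface equation
\begin{equation}\label{MSE}
\sM u \,\df\, \dv\Bigl(\frac{\grad u}{W}\Bigr) \,=\, 0\,,\qquad W\df\sqrt{1+\abs{\grad u}^2}\,,
\end{equation}
on a complete Riemannian manifold $M$. One says that $M$ has the \emph{Bernstein property} if all positive entire solutions of \eqref{MSE} are constant. For $\RR^n$ this is a theorem of Bombieri, De~Giorgi and Miranda \cite{BDM}. Rosenberg, Schulze and Spruck \cite{RSS} extended it to manifolds with $\Ric\ge0$ and sectional curvature bounded below; see also \cite{CHH}. The second hypothesis was removed independently by Colombo, Magliaro, Mari and Rigoli \cite{CMMR} and by Ding \cite{Ding}. The introduction of \cite{CMMR} poses the general question of which geometric conditions guarantee the Bernstein property.

For harmonic functions there is a standard answer. By the work of Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC92}, volume doubling together with the $L^2$ Poincar\'e inequality is equivalent to the parabolic Harnack inequality. These two conditions imply the Liouville theorem for positive solutions of every uniformly elliptic equation in divergence form. Ding's theorem comes close to this: it needs no curvature bound, only doubling and the $L^1$ Poincar\'e inequality. The $L^1$ inequality, however, is an isoperimetric statement, and it is strictly stronger than the $L^2$ inequality. This leaves open whether the hypotheses of the linear theory imply the Bernstein property. The purpose of this paper is to settle that problem.

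The answer is negative, and Ding's exponent cannot be raised at all. For every $p>1$ we construct a doubling manifold of bounded geometry which satisfies the $L^p$ Poincar\'e inequality and carries a nonconstant positive entire minimal graph (Theorem~\ref{T2.2}). On the other hand, such examples need enough volume growth. If the Ricci curvature is bounded below, $1\le p\le2$, and $Q$ is the growth exponent defined in Section~\ref{S2}, then the Bernstein property holds whenever
\begin{equation}\label{threshold}
(p-1)(Q-2)\,\le\,1
\end{equation}
(Theorem~\ref{T2.1}). The examples cover every pair $(p,Q)$ which violates \eqref{threshold}, so the condition is exact, endpoint included.

The following heuristic explains \eqref{threshold}. Since $\abs{\grad u}/W<1$, the flux of a solution through a hypersurface is at most its area. Suppose that $u$ is large only in a tube whose radius at distance $R$ is $\rho$. The tube can carry a flux of order $\rho^{Q-1}$. The $L^p$ Poincar\'e inequality allows a piece of its wall of length $\rho$ to have area as small as $\rho^{Q-p}$. The flux therefore survives over the distance $R$ when $\rho\gtrsim R^{1/p}$, and the total leakage is then at least of order $R^{(Q-1)/p}$. Outside the tube the equation is almost linear, and the leakage has a finite potential only if it is small compared with $R^{Q-2}$.

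The paper has three more sections. Section~\ref{S2} contains the assumptions, the known results that we use, and the statements of the theorems. Theorem~\ref{T2.1} is proved in Section~\ref{S3}, and the examples are constructed in Section~\ref{S4}.

\subsection*{Notation}
Manifolds are smooth, connected, complete and noncompact. We write $\abs{A}$ for the volume of a set $A$, and $\phi_A=\fint_A\phi$ for the mean of $\phi$ over $A$. The open ball $B(x,r)$ has volume $V(x,r)$, and $aB(x,r)\df B(x,ar)$. With a fixed base point $o$ we put $B_R\df B(o,R)$ and $V(R)\df V(o,R)$. The letters $c$ and $C$ stand for positive constants which may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and main results}\label{S2}

Let $p\ge1$ and $Q>0$. We consider the following conditions on $M$.
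\begin{enumerate}
\item[(A1)] \emph{Lower Ricci bound:} $\Ric\ge-K$ for some constant $K\ge0$.

\item[(A2)] \emph{Doubling with growth exponent $Q$:} we have $V(x,2r)\le CV(x,r)$ for all $x\in M$ and $r>0$, and
\begin{equation}\label{growth}
V(R)\,\le\, C\Bigl(\frac Rr\Bigr)^{Q}\,V(x,r)\qquad\forall\,x\in B_R\,,\ 1\le r\le R\,.
\end{equation}

\item[(A3)] \emph{$L^p$ Poincar\'e inequality:} for every ball $B$ of radius $r$ and every locally Lipschitz function $\phi$,
\begin{equation*}
\fint_B\abs{\phi-\phi_B}\,\le\, Cr\Bigl(\fint_B\abs{\grad\phi}^p\Bigr)^{1/p}\,.
\end{equation*}
\end{enumerate}
Every doubling manifold satisfies \eqref{growth} for some $Q$. Conditions (A2) and (A3) become weaker as $Q$ and $p$ increase.

\begin{definition}
An \emph{entire minimal graph} over $M$ is a smooth solution of \eqref{MSE} on $M$. We say that $M$ has \emph{bounded geometry} if its sectional curvature is bounded and its injectivity radius is positive.
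\end{definition}

We rely on the following known results.
\begin{enumerate}
\item[(F1)] On a doubling manifold, (A3) follows from its weak form, in which the ball on the right is dilated by a fixed factor. Hence (A2) and (A3) together are invariant under bi-Lipschitz changes of metric. If $p=2$, the $L^1$ mean on the left of (A3) can be replaced by the $L^q$ mean for some $q>2$. See \cite{HaK}.

\item[(F2)] Under (A1), the $L^1$ Poincar\'e inequality holds uniformly on balls of radius at most $2$. If $K=0$ it holds on all balls, with a constant that depends only on the dimension \cite{Buser}.

\item[(F3)] Let $M$ be doubling and satisfy (A3) with $p=2$, and let $a\asymp1$ be a smooth function. Then positive entire solutions of $\dv(a\grad v)=0$ are constant. If this operator has a positive Green function, then the minimal one is comparable to $\int_{d(x,y)}^\infty t\,V(x,t)^{-1}\,\D t$. See \cite{Gri,SC92,SCbook}.

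\item[(F4)] Under (A1), every positive entire minimal graph satisfies $W\le e^{\sqrt K\,u}$ \cite{CMMR}.

\item[(F5)] On a smooth bounded domain with strictly mean convex boundary, the Dirichlet problem for \eqref{MSE} with smooth data has a unique solution, which is smooth up to the boundary \cite{ARS}. A locally uniformly bounded family of solutions is precompact in $C^\infty_{\mathrm{loc}}$, by the interior gradient estimate \cite{RSS} and elliptic regularity.
\end{enumerate}

Our first result is the Liouville theorem.

\begin{theorem}\label{T2.1}
Suppose that $M$ satisfies \textup{(A1)--(A3)} with $1\le p\le2$ and $(p-1)(Q-2)\le1$. Then every positive entire minimal graph over $M$ is constant.
\end{theorem}

The second result shows that the range of exponents cannot be enlarged.

\begin{theorem}\label{T2.2}
Let $1<p\le2$ and $(p-1)(Q-2)>1$. There exists a manifold $M$ of bounded geometry which satisfies \textup{(A1)--(A3)} and carries a nonconstant positive entire minimal graph. In addition,
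\begin{equation}\label{ET2.2}
V(x,r)\,\ge\, c\,r^Q\quad\text{and}\quad V(o,r)\,\le\, C r^Q\qquad\forall\,x\in M\,,\ r\ge1\,.
\end{equation}
If $p=2$ and $Q<4$, then $M$ can be taken diffeomorphic to $\RR^3\times S^1$.
\end{theorem}

Taking $p=2$ and using \cite{Gri,SC92}, we obtain the following.

\begin{corollary}
The parabolic Harnack inequality does not imply the Bernstein property, even for four-dimensional manifolds of bounded geometry. Together with \textup{(A1)} and \eqref{growth}, it implies the Bernstein property if and only if $Q\le3$.
\end{corollary}

\begin{remark}
Ding's theorem \cite{Ding} is the case $p=1$, and there (A1) is not needed. Our proof of Theorem~\ref{T2.1} does use (A1), and we make no claim about its validity without that assumption.
\end{remark}

From now on, $\br{\,\cdot\,}\colon\RR\to[\frac12,\infty)$ denotes a fixed smooth even function which equals $\abs{t}$ for $\abs t\ge1$ and has positive second derivative on $(-1,1)$.

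\begin{example}
Let $0<\alpha<1$, and give $\RR^2\times S^1$ the metric $\D s^2+\D t^2+\br{t}^{2\alpha}\D\vartheta^2$. By Lemma~\ref{L4.1} below, (A1)--(A3) hold with $p=2$ and $Q=2+\alpha$, so Theorem~\ref{T2.1} applies. This manifold is nonparabolic. Testing with a smoothed sign of $t$ shows that the $L^1$ Poincar\'e inequality fails on it, so it is not covered by \cite{CMMR,Ding}.
\end{example}

\begin{remark}
The range $p>2$ is elementary. If $Q\le2$, then $V(R)\le CR^2$ for $R\ge1$, and the Bernstein property is known; see \cite[Section~1]{CMMR}. If $Q>2$, choose $1<\alpha<\min\{2,p-1,Q-1\}$ and give $\RR\times\TT^2$ the metric $\D t^2+\br{t}^{\alpha}g_{\TT^2}$. Then (A1)--(A3) hold by Lemma~\ref{L4.1}, and $u'(t)=(25\br{t}^{2\alpha}-1)^{-1/2}$ defines a bounded nonconstant solution of \eqref{MSE}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
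\section{Proof of Theorem~\ref{T2.1}}\label{S3}

Increasing $p$ slightly if $p=1$, and then increasing $Q$, we may assume that
\begin{equation*}
1<p\le2\,,\qquad Q\,=\,2+\frac1{p-1}\,.
\end{equation*}
We argue by contradiction. Throughout this section, $u$ is a nonconstant entire minimal graph with $\inf_M u=0$. By the strong maximum principle, $u>0$. The field $X\df\grad u/W$ is divergence free and satisfies
\begin{equation}\label{EX}
\abs X\,\le\,1\,,\qquad \abs X^2\,\le\, X\cdot\grad u\,=\,\frac{\abs{\grad u}^2}{W}\,.
\end{equation}
The symbol $o(\cdot)$ refers to the limit $R\to\infty$.

We first represent a truncation of $u$ as a Green potential.

\begin{lemma}\label{L3.1}
The function $u$ is unbounded. There is a Radon measure $\mu\ge0$, supported on $\{u=4\}$, such that $v\df\min\{u,4\}$ satisfies
\begin{equation}\label{EL3.1A}
v(x)\,\asymp\,\int_0^\infty\frac{\mu(B(x,t))}{V(x,t)}\,t\,\D t\qquad\forall\,x\in M\,.
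\end{equation}
Moreover,
\begin{equation}\label{EL3.1B}
\abs{B_R\cap\{u>1\}}=o\bigl(V(R)\bigr)\,,\qquad
\int_{B_R\cap\{u<4\}}\frac{\abs{\grad u}^2}{W}=o\Bigl(\frac{V(R)}{R^2}\Bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
If $u$ were bounded, then $W\asymp1$ by (F4), and $u$ would be constant by (F3) with $a=1/W$. So $u$ is unbounded.

By (F4) there is a smooth function $a\asymp1$ which equals $1/W$ on $\{u\le5\}$. Then $v$ is a nonconstant positive supersolution of $\dv(a\grad\,\cdot\,)$, and its Riesz measure is supported on $\{u=4\}$. Its greatest harmonic minorant is constant by (F3), and hence zero. So $v$ is a Green potential, and \eqref{EL3.1A} follows from (F3) and Fubini's theorem. In particular,
\begin{equation}\label{ETail}
T(R)\,\df\,\int_R^\infty\frac{\mu(B_t)}{V(t)}\,t\,\D t
\end{equation}
is finite and tends to $0$.

We average \eqref{EL3.1A} over $x\in B_R$. By doubling, the range $t\ge R$ contributes at most $CT(R)$. For $t\le R$ we have $\int_{B_R}\mu(B(x,t))V(x,t)^{-1}\D x\le C\mu(B_{2R})$, so this range contributes at most $CR^2\mu(B_{2R})/V(R)\le CT(R)$. Hence $\fint_{B_R}v\to0$, which gives the first relation in \eqref{EL3.1B}.

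Let $\eta_R\df\min\{1,(2-d(o,\cdot)/R)^+\}$. Testing $\dv X=0$ with $\eta_R^2(v^{-1/2}-\frac12)$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation*}
\int_{\{u<4\}}\eta_R^2\,u^{-3/2}\,\frac{\abs{\grad u}^2}{W}\,\le\,\frac{16}{R^2}\int_{B_{2R}}v^{1/2}\,=\,o\Bigl(\frac{V(R)}{R^2}\Bigr)\,.
\end{equation*}
This gives the second relation.
\end{proof}

For $p=2$ a Wiener test now finishes the argument.

\begin{proof}[Proof of Theorem~\ref{T2.1} for $p=2$]
Here $Q=3$. By the maximum principle, for each large integer $k$ there is a point $x_k$ with $d(o,x_k)=k$ and $u(x_k)\ge5$. By (F4), the distance from $x_k$ to $\{u=4\}$ is at least some $t_0>0$ independent of $k$. Let $R\le k\le2R$. For $t_0\le t\le R$ we have $V(x_k,t)\ge c(t/R)^3V(R)$ by (A2). So \eqref{EL3.1A} gives
\begin{equation*}
4\,=\,v(x_k)\,\le\,\frac{CR^3}{V(R)}\int_{t_0}^R\frac{\mu(B(x_k,t))}{t^2}\,\D t+CT(R)\,.
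\end{equation*}
A point of $M$ lies in at most $2t+1\le Ct$ of the balls $B(x_k,t)$. Averaging over $k$, we obtain
\begin{equation*}
\frac{R^2\mu(B_{3R})}{V(R)}\,\ge\,\frac{c}{\log R}
\end{equation*}
for all large $R$. This contradicts the convergence of the integral in \eqref{ETail}.
\end{proof}

In the rest of the section $1<p<2$, so that $Q>3$. We now have to reach levels of $u$ which grow like a power of $R$, and there (F4) gives no useful bound. For $j\ge0$ define
\begin{gather*}
E_j\df\{u\ge2^j\}\,,\qquad \phi_j\df\min\bigl\{1,(2^{-j}u-1)^+\bigr\}\,,\\
\nu_j(A)\,\df\,\int_A X\cdot\grad\phi_j\,=\,2^{-j}\int_{A\cap\{2^j<u<2^{j+1}\}}\frac{\abs{\grad u}^2}{W}\,.
\end{gather*}
Thus $\phi_j=1$ on $E_{j+1}$, and $\nu_j$ is the mean flux of $X$ through the level sets between $2^j$ and $2^{j+1}$. Let $J=J(R)$ be the largest integer with $2^J\le R^{(2-p)/p}$, and put
\begin{equation*}
\Lambda(R)\,\df\,\max_{0\le j\le J(R)}\nu_j(B_R)\,.
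\end{equation*}
The function $\Lambda$ is nondecreasing, and it is positive for large $R$. We show that it grows at most polynomially, and also faster than any polynomial.

The steep part of $\grad\phi_j$ is controlled only in $L^1$. Smoothing at unit scale, as in \cite{CSC}, turns this into an $L^p$ bound.

\begin{lemma}\label{L3.2}
Let $B$ be a ball of radius $r$, let $j\ge0$, and put $D\df\nu_j(4B)/\abs B$. Then
\begin{equation*}
\fint_B\abs{\phi_j-(\phi_j)_B}\,\le\,C\bigl(2^{-j}r^2D\bigr)^{1/2}+C\bigl((r+r^p)D\bigr)^{1/p}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Write $\phi=\phi_j$ and $\abs{\grad\phi}=g_1+g_2$, where $g_1$ is supported on $\{\abs{\grad u}>1\}$ and $g_2$ on its complement. For every Borel set $A$,
\begin{equation}\label{EL3.2A}
\int_Ag_1\,\le\,2\,\nu_j(A)\,,\qquad\int_Ag_2^2\,\le\,2^{1-j}\nu_j(A)\,.
\end{equation}
If $r\le1$, then (F2) bounds the mean oscillation of $\phi$ by $C(2^{-j}r^2D)^{1/2}+CrD$. This suffices, since the mean oscillation is at most $1$ and $\min\{1,rD\}\le(rD)^{1/p}$.

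Let $r\ge1$, and define
\begin{equation*}
\tilde\phi(x)\df\frac{\int(1-d(x,y))^+\phi(y)\,\D y}{\int(1-d(x,y))^+\,\D y}\,,\qquad
h(x)\df\fint_{B(x,2)}\abs{\phi-\phi_{B(x,2)}}\,.
\end{equation*}
The kernel is $1$-Lipschitz, and the denominator is comparable to $V(x,2)$. Subtracting the constant $\phi_{B(x,2)}$ from $\phi$, we see that $\abs{\grad\tilde\phi}\le Ch$ a.e., and that $\fint_{B(x,1)}\abs{\phi-\tilde\phi}\le Ch(x)$. The second bound gives $\int_B\abs{\phi-\tilde\phi}\le C\int_{2B}h$. Applying (A3) to $\tilde\phi$, we obtain
\begin{equation*}
\fint_B\abs{\phi-\phi_B}\,\le\,Cr\Bigl(\fint_{2B}h^p\Bigr)^{1/p}\,.
\end{equation*}
Since $h\le1$, it follows from (F2) that
\begin{equation*}
h(x)^p\,\le\,C\Bigl(\fint_{B(x,2)}g_2^2\Bigr)^{p/2}+C\fint_{B(x,2)}g_1\,.
\end{equation*}
By Jensen's inequality, Fubini's theorem and \eqref{EL3.2A}, we conclude that $\fint_{2B}h^p\le C(2^{-j}D)^{p/2}+CD$.
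\end{proof}

The next lemma uses the telescoping and covering argument of Heinonen and Koskela \cite{HeK}. Put $\theta\df\frac1{Q-1}=\frac{p-1}p$.

\begin{lemma}\label{L3.3}
Let $\delta\in(0,1)$. For all large $R$ the following hold, with $C$ independent of $\delta$.
\begin{itemize}
\item[(a)] For every $j\ge1$, with $\varepsilon\df R^2\nu_{j-1}(B_{7R})/V(R)$,
\begin{equation*}
\frac{2^j}{R^2}\,\abs{E_j\cap B_{3R}}\,\le\,C\bigl[(2^{-j}\varepsilon)^\theta+2^jR^{p-2}\bigr]\,\nu_{j-1}(B_{7R})\,.
\end{equation*}
\item[(b)] The set $E_{J+1}\cap B_{3R}$ is covered by a set $S$ and countably many open balls of radii $r_i$, where
\begin{equation*}
\abs S\,\le\,C\delta R\,\nu_J(B_{7R})\,,\qquad\sum_ir_i\,\le\,C_\delta\,\frac{R^3\nu_J(B_{7R})}{V(R)}\,.
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ range over $\{R,R/2,R/4,\dotsc\}$, and let $\omega_r>0$ be weights whose sum is bounded by a constant depending only on $p$. Let $j\ge0$ and $x\in E_{j+1}\cap B_{3R}$. Since $\phi_j\le\phi_0$, \eqref{EL3.1B} shows that $(\phi_j)_{B(x,R)}\le\frac12$ for large $R$, uniformly in $j$ and $x$. Hence
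\begin{equation*}
\frac12\,\le\,\phi_j(x)-(\phi_j)_{B(x,R)}\,\le\,C\sum_r\fint_{B(x,r)}\abs{\phi_j-(\phi_j)_{B(x,r)}}\,.
\end{equation*}
Some term of this sum is at least $c\,\omega_r$. For the corresponding radius $r=r(x)$, Lemma~\ref{L3.2} gives
\begin{equation}\label{EL3.3A}
V(x,r)\,\le\,C\Bigl(\frac{r^2}{2^j\omega_r^2}+\frac{r+r^p}{\omega_r^p}\Bigr)\nu_j(B(x,4r))\,.
\end{equation}
The balls $B(x,4r(x))$ lie in $B_{7R}$. By Vitali's lemma, every family of them has a disjoint subfamily whose fivefold dilates cover the family.

To prove (a), use \eqref{EL3.3A} with $j-1$ in place of $j$ and $\omega_r=(r/R)^{1/2}$. We get
\begin{equation*}
V(x,r)\,\le\,C\bigl(2^{-j}rR+R^p\bigr)\,\nu_{j-1}(B(x,4r))\,.
\end{equation*}
If $2^{-j}rR>R^p$, then $r\ge1$, and \eqref{growth} yields $(r/R)^{Q-1}\le C2^{-j}\varepsilon$. So in all cases
\begin{equation*}
V(x,r)\,\le\,C\bigl[2^{-j}R^2(2^{-j}\varepsilon)^\theta+R^p\bigr]\,\nu_{j-1}(B(x,4r))\,.
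\end{equation*}
Summing over a Vitali subfamily proves (a).

To prove (b), let $\ell\df\delta R^{1/p}$, which is at least $1$ for large $R$. Use \eqref{EL3.3A} with $j=J$ and
\begin{equation*}
\omega_r\,=\,\min\{r/\ell,\,\ell/r\}^{\min\{1,\,Q-3\}/2}\,.
\end{equation*}
If $r(x)\le\ell$, the factor in parentheses in \eqref{EL3.3A} is at most $2^{-J}\ell^2+2\ell^p\le4\delta R$. By Vitali's lemma, these points $x$ are covered by a set $S$ of the stated volume.

If $r=r(x)>\ell$, then $r+r^p\le2\ell^{p-2}r^2\le C_\delta2^{-J}r^2$ and $\omega_r^{-p}\le\omega_r^{-2}\le(r/\ell)^{Q-3}$. Combining \eqref{EL3.3A} with \eqref{growth}, we obtain
\begin{equation*}
r\,\le\,C_\delta\,2^{-J}\Bigl(\frac R\ell\Bigr)^{Q-3}\,\frac{R^3\nu_J(B(x,4r))}{V(R)}\,.
\end{equation*}
Since $(Q-3)\frac{p-1}p=\frac{2-p}p$, we have $2^{-J}(R/\ell)^{Q-3}\le C_\delta$. Summing over a Vitali subfamily completes the proof.
\end{proof}

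We can now carry the flux bound in \eqref{EL3.1B} up to the level $2^J$. The iteration over levels is in the spirit of \cite{KM}.

\begin{lemma}\label{L3.4}
We have $\Lambda(R)=o\bigl(V(R)/R^2\bigr)$.
\end{lemma}

\begin{proof}
Let $N_j(R)\df\int\eta_R^2\,\D\nu_j$, with $\eta_R$ as in the proof of Lemma~\ref{L3.1}. The function $\phi_j-\phi_{j+1}$ takes values in $[0,1]$ and vanishes outside $\{2^j<u<2^{j+2}\}$. We test $\dv X=0$ with $\eta_R^2(\phi_j-\phi_{j+1})$ and use \eqref{EX} to get
\begin{equation*}
\abs{N_{j+1}-N_j}\,\le\,\frac2R\bigl(2^jN_j+2^{j+1}N_{j+1}\bigr)^{1/2}\abs{E_j\cap B_{2R}}^{1/2}\,.
\end{equation*}
Therefore
\begin{equation}\label{EL3.4A}
\sqrt{N_{j+1}(R)}\,\le\,\sqrt{N_j(R)}+3\Bigl(\frac{2^j}{R^2}\,\abs{E_j\cap B_{2R}}\Bigr)^{1/2}\,.
\end{equation}

Fix a large $R_0$, and put $n_j\df\sup_{R\ge R_0}R^2N_j(R)/V(R)$. If $1\le j\le J(R_0)$ and $R\ge R_0$, then $2^jR^{p-2}\le2^{-j(p-1)}\le2^{-j\theta}$. Also $\nu_{j-1}(B_{7R})\le Cn_{j-1}V(R)/R^2$. So Lemma~\ref{L3.3}\,(a) and \eqref{EL3.4A} show that
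\begin{equation*}
\sqrt{n_{j+1}}\,\le\,\sqrt{n_j}+C_12^{-j\theta/2}\sqrt{n_{j-1}}\qquad\text{provided that }n_{j-1}\le1\,,
\end{equation*}
with $C_1$ independent of $j$ and $R_0$. Let $A\df\prod_{j\ge1}(1+C_12^{-j\theta/2})^2$. By \eqref{EL3.1B}, $\max\{n_0,n_1\}\to0$ as $R_0\to\infty$. Once $A\max\{n_0,n_1\}\le1$, induction gives $n_j\le A\max\{n_0,n_1\}$ for all $j\le J(R_0)$. Hence $R_0^2\Lambda(R_0)/V(R_0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1} for $p<2$]
Fix $\delta\in(0,1)$ and let $R$ be large. By Lemma~\ref{L3.4}, the radii in Lemma~\ref{L3.3}\,(b) satisfy $\sum_ir_i=o(R)$. So the values of $d(o,\cdot)$ on those balls lie in an open set of length $o(R)$. We can therefore find a Lipschitz function $\zeta$ of $d(o,\cdot)$, with values in $[0,1]$, which equals $1$ on $B_{2R}$, vanishes outside $B_{3R}$, satisfies $\abs{\grad\zeta}\le2/R$, and is constant on each of those balls. Testing $\dv X=0$ with $\zeta\phi_j$ and using $\phi_j\le\phi_0$, we obtain
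\begin{equation*}
\Lambda(R)\,\le\,\int\phi_0\,\abs X\,\abs{\grad\zeta}\,.
\end{equation*}
We split this integral according to the size of $u$.

The part over $\{1<u<2\}$ is at most $2R^{-1}\nu_0(B_{3R})^{1/2}\bigl(\int_{B_{3R}}\phi_0^2\bigr)^{1/2}$. By \eqref{EL3.1B}, $\phi_0$ vanishes on all but a fraction $o(1)$ of $B_{3R}$. So (F1), H\"older's inequality and (F4) give
\begin{equation*}
\int_{B_{3R}}\phi_0^2\,\le\,o(R^2)\int_{B_{3R}}\abs{\grad\phi_0}^2\,\le\,o(R^2)\,\nu_0(B_{3R})\,.
\end{equation*}
This part is thus $o(1)\Lambda(7R)$.

For $1\le j\le J$, the part over $\{2^j\le u<2^{j+1}\}$ is at most
\begin{equation*}
\frac2R\bigl(2^j\nu_j(B_{3R})\,\abs{E_j\cap B_{3R}}\bigr)^{1/2}
\,\le\,C\bigl[o(1)\,2^{-j\theta}+2^jR^{p-2}\bigr]^{1/2}\Lambda(7R)\,,
\end{equation*}
by Lemmas~\ref{L3.3}\,(a) and~\ref{L3.4}, where $o(1)$ is uniform in $j$. Since $2^JR^{p-2}\to0$, the sum over these $j$ is also $o(1)\Lambda(7R)$.

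Finally, the part over $E_{J+1}$ is at most $2\abs S/R\le C\delta\Lambda(7R)$.

Since $\delta$ is arbitrary, we have shown that $\Lambda(R)/\Lambda(7R)\to0$. Hence $\Lambda$ grows faster than every power of $R$. This contradicts Lemma~\ref{L3.4}, because $V(R)\le CR^Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positive minimal graphs above the threshold}\label{S4}

In this section we prove Theorem~\ref{T2.2}. The manifold is a circle bundle whose fibers are short along the wall of a slowly widening tube. We verify the Poincar\'e inequality by means of Muckenhoupt weights, following Fabes, Kenig and Serapioni \cite{FKS}. Recall that $w\in A_p$ if $\fint_Bw\,\bigl(\fint_Bw^{-1/(p-1)}\bigr)^{p-1}$ is bounded over all balls $B$. Such a weight defines a doubling measure.

\begin{lemma}\label{L4.1}
Let $(N,g_N)$ have nonnegative Ricci curvature, let $p>1$, and let $w\in A_p(N)$ be smooth and positive, with $w^{1/d}$ Lipschitz. Then $N\times\TT^d$ with the metric $g_N+w^{2/d}g_{\TT^d}$ is doubling and satisfies \textup{(A3)}. A ball of radius $r$ centered over $x\in N$ has volume comparable to
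\begin{equation}\label{EL4.1}
\min\Bigl\{r^d\abs B\,,\ \int_Bw\Bigr\}\,,\qquad B=B(x,r)\subset N\,.
\end{equation}
\end{lemma}

\begin{proof}
By (F2) and telescoping, $\abs{\phi-\phi_B}$ is bounded on $B$ by $Cr$ times the maximal function of $\abs{\grad\phi}\mathbf 1_{3B}$. The maximal operator is bounded on $L^p(w)$ \cite{Calderon}. Hence
\begin{equation}\label{EL4.1B}
\int_B\abs{\phi-\phi_B}^pw\,\le\,Cr^p\int_{3B}\abs{\grad\phi}^pw\,.
\end{equation}

Let $\mathcal B$ be a ball of radius $r$ centered over $x$, and put $r_0\df w(x)^{1/d}$. Suppose first that $r\le c_0r_0$, with $c_0$ small. Over $2B$ the metric is then $2$-bi-Lipschitz to $g_N+r_0^2\,g_{\TT^d}$, which has nonnegative Ricci curvature. This gives $\abs{\mathcal B}\asymp r^d\abs B\le C\int_Bw$, as well as the weak form of (A3) on $\mathcal B$.

Suppose next that $r>c_0r_0$. Then $w\le Cr^d$ on $3B$, and $\mathcal B\subset B\times\TT^d\subset3B\times\TT^d\subset C\mathcal B$. We also have $\abs{\mathcal B}\asymp\int_Bw$. Indeed, $\mathcal B\supset\frac12B\times\TT^d$ when $r/r_0$ is large, and otherwise the lower bound follows from the first case. The Poincar\'e inequality on each fiber, combined with \eqref{EL4.1B} for the fiber average, gives the weak form of (A3) on $\mathcal B$.

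Doubling follows from \eqref{EL4.1}, and then (A3) follows from (F1).
\end{proof}

Let $1<p\le2$ and $(p-1)(Q-2)>1$. Choose $\alpha\in(0,p-1)$ with $\alpha(Q-2)>1$, and put $\kappa\df Q-2-\alpha>0$. Since $\frac{1-\alpha}\alpha<Q-3$, we can choose $\gamma\in(\frac1{1+\alpha},1)$ and $\beta\in(0,\alpha)$ with $\frac{\gamma(1-\beta)}{1-\gamma}<Q-3$. We then take $\sigma$ slightly larger than $\frac{\gamma(1-\beta)}{1-\gamma}$, and $\delta\in(0,\alpha)$ small, so that
\begin{equation}\label{param}
\sigma<Q-3\,,\qquad\gamma(\sigma+1-\beta)\,<\,\sigma-\delta\,<\,\gamma(\sigma+1)\,.
\end{equation}

Let $k\df\lceil\kappa\rceil$. Let $f$ be a smooth, increasing, concave function on $[0,\infty)$ with $f(y)=y$ near $0$ and $f(y)=y^{\kappa/k}$ for $y\ge2$. On $N\df\RR\times\RR^{k+1}$, let $s$ be the first coordinate and $y$ the radial coordinate of the second factor. The metric $g_N\df\D s^2+\D y^2+f(y)^2g_{S^k}$ has nonnegative sectional curvature. For a large constant $L$, define the smooth functions
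\begin{equation*}
\lambda\df\sqrt{L^2+s^2}\,,\qquad\rho\df\lambda^\gamma\,,\qquad t\df\br y-\rho\,,\qquad w\df\br t^\alpha\,.
\end{equation*}
Let $\psi$ be the derivative of $\br{\,\cdot\,}$. Our manifold is $M\df N\times S^1$ with the smooth metric
\begin{equation*}
g\,\df\,\D s^2+\bigl(\D y-\rho'(s)\psi(y)\,\D s\bigr)^2+f(y)^2g_{S^k}+w^2\D\vartheta^2\,.
\end{equation*}
If $p=2$ and $Q<4$, we may take $\alpha$ so close to $1$ that $k=1$.

The field $\grad s=\partial_s+\rho'\psi\,\partial_y$ has unit length. For $y\ge1$ the first two terms of $g$ equal $\D s^2+\D t^2$. On functions of $(s,y)$ the volume element is a constant multiple of $m\,\D s\,\D y$, where
\begin{equation*}
m\,\df\,f^kw\,,\qquad\text{so that}\quad m=y^\kappa\br t^\alpha\quad\text{for }y\ge2\,.
\end{equation*}

\begin{lemma}\label{L4.2}
For large $L$, the manifold $(M,g)$ has bounded geometry and satisfies \textup{(A1)--(A3)} and \eqref{ET2.2}.
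\end{lemma}

\begin{proof}
All derivatives of positive order of $\rho$ and $\log w$ are bounded, and so are those of $\log f$ away from $y=0$. Also $w\ge\frac12$. This gives bounded geometry. Since $g$ is bi-Lipschitz to $g_N+w^2\D\vartheta^2$ and $w$ is Lipschitz, we can apply Lemma~\ref{L4.1} once we know that $w\in A_p(N)$.

Let $B=B(x,r)\subset N$, $b\df\br{t(x)}+r$, and $q\df\frac\alpha{p-1}<1$. Since $\br t$ is $2$-Lipschitz, we have $\br t\le2b$ on $B$. We claim that
\begin{equation}\label{EL4.2}
\fint_B\br t^{-q}\,\le\,Cb^{-q}\,.
\end{equation}
This is clear if $r\le\max\{1,\frac14\br{t(x)}\}$. Otherwise $b\asymp r$. For $1\le\tau\le r$, consider the images of $B\cap\{\abs t<\tau\}$ under the radial shifts $y\mapsto y+4i\tau$, $0\le i\le r/\tau$. They are disjoint and lie in $5B$, and the shifts do not decrease volume because $f$ is increasing. So $\abs{B\cap\{\abs t<\tau\}}\le C(\tau/r)\abs B$, and \eqref{EL4.2} follows by summing over dyadic $\tau$.

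Thus $w\in A_p(N)$, and $\fint_Bw\asymp b^\alpha$ by Jensen's inequality. For $r\ge1$ we have $\abs B\ge cr^2\min\{r,f(r)\}^k\ge cr^{2+\kappa}$, while $\abs B\le Cr^{2+\kappa}$ if the center is fixed. Now \eqref{ET2.2} follows from \eqref{EL4.1}, and it implies \eqref{growth}.
\end{proof}

In the next two lemmas, the constants do not depend on $L$, and $o(1)$ denotes a quantity which tends to $0$ uniformly as $L\to\infty$. On $\{t\ge1\}$ we use the coordinates $(s,t)$. For functions of these variables,
\begin{equation}\label{ELap}
\Delta\,=\,\partial_s^2+\partial_t^2+a\,\partial_t+a_1\partial_s\,,\qquad
a\df\frac\alpha t+\frac\kappa y\,,\quad a_1\df\frac{\kappa\rho'}y\,.
\end{equation}
Note that $\alpha\le ta\le Q$, that $ya\ge Q-2$, and that $0\le sa_1\le\kappa$.

We begin with a supersolution outside the tube. Like the catenoid barriers of Finn \cite{Finn}, it is vertical along its boundary. It therefore bounds a solution regardless of the values inside the tube.

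\begin{lemma}\label{L4.3}
For large $L$ there is a continuous function $U(s,t)\ge0$ on $\{t\ge1\}$, smooth on $\{t>1\}$, such that $\sM U<0$ on $\{t>1\}$ and $U\le C\lambda^\sigma$ on $\{1\le t\le4\}$. For each $s$, we have $\partial_tU\to-\infty$ as $t\downarrow1$, and $U\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $P\df\sqrt{\lambda^2+t^2}$ and $Y\df t+P^\gamma$, so that $y\le Y\le2P$. Define
\begin{equation*}
H_1\df Y^{-\sigma}P^{\sigma-\delta}\,,\qquad H_2\df P^{-\delta}\,.
\end{equation*}
From \eqref{ELap} we get $\Delta H_2\le-\delta(\alpha-\delta)P^{-\delta-2}$ and $\abs{\Delta P^{\sigma-\delta}}\le CP^{\sigma-\delta-2}$. The first order terms in $\Delta P^\gamma$ are nonnegative, and the second order terms are $O(P^{\gamma-2})$. Hence $Y\Delta Y\ge Q-2-o(1)$. Also $\abs{\grad Y}^2=1+o(1)$. Since $\sigma<Q-3$, it follows that $\Delta Y^{-\sigma}\le-cY^{-\sigma-2}$, and so
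\begin{equation*}
\Delta H_1\,\le\,\frac{H_1}{Y^2}\Bigl(-c+C\,\frac YP\Bigr)\,.
\end{equation*}
Where $Y/P\ge c/(2C)$, we have $H_1Y^{-2}\asymp P^{-\delta-2}$. Thus, for a large constant $A$ independent of $L$, the function $H\df H_1+AH_2$ satisfies
\begin{equation}\label{EL4.3A}
\Delta H\le-c\,\frac{H_1}{Y^2}\,,\qquad\abs{D^2H}\le C\,\frac{H_1}{Y^2}\,,\qquad\abs{\grad H}\le C\,\frac{H_1}Y=o(1)\,.
\end{equation}
Here $D^2$ is the Hessian in $(s,t)$. The last relation holds by \eqref{param}, since $Y\ge P^\gamma$.

Let $z(t)\df(t^{2\beta}-1)^{-1/2}$, which solves $z'=-\beta z(1+z^2)/t$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\begin{equation*}
Z\,\df\,\chi(t/\rho)\int_1^tz\,,\qquad U\,\df\,H-Z\,.
\end{equation*}
On $\{t\le2\rho\}$ we have $Y\asymp\rho$ and $P\asymp\lambda$, so \eqref{param} gives $\rho^{1-\beta}=o(1)H_1$. In particular $Z\le C\rho^{1-\beta}\le H$, and $U\ge0$. The stated growth and limits are clear. It remains to find the sign of
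\begin{equation*}
W\sM U\,=\,\Delta U-W^{-2}D^2U(\grad U,\grad U)\,,\qquad W^2=1+\abs{\grad U}^2\,.
\end{equation*}

On $\{\rho\le t\le2\rho\}$ we have $\abs{\grad Z}=o(1)$ and $\abs{D^2Z}+\abs{\Delta Z}\le C\rho^{-1-\beta}=o(1)H_1Y^{-2}$. So $\sM U<0$ on $\{t\ge\rho\}$ by \eqref{EL4.3A}.

On $\{1<t<\rho\}$ we have $\grad U=\grad H-z\,\partial_t$, and therefore
\begin{equation*}
W\sM U\,=\,\Delta H-az+\frac{\beta z}t\,\frac{(1+z^2)(1+H_s^2)}{W^2}-\frac{D^2H(\grad U,\grad U)}{W^2}\,.
\end{equation*}
Here $W^2=(1+o(1))(1+z^2)$. By \eqref{EL4.3A}, the last term is bounded in absolute value by
\begin{equation*}
C\,\frac{H_1}{Y^2}\bigl(\abs{\grad H}^2+\min\{z^2,1\}\bigr)\,\le\,o(1)\,\frac{H_1}{Y^2}+o(1)\,\frac zt\,.
\end{equation*}
Consequently $W\sM U\le-(c-o(1))H_1Y^{-2}-(\alpha-\beta-o(1))z/t<0$.
\end{proof}

We next set up the approximating problems. For $R\ge10$, let $\Omega_R$ be the domain $\{\abs s<R,\ t<R\}$ with its corners rounded inside $\{t\ge R/2\}$, so that its profile in the $(s,t)$ plane is smooth, convex and even in $s$. Its boundary is strictly mean convex. Indeed, the mean curvature of $\{s=R\}$ is
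\begin{equation*}
\Delta s\,=\,\rho'\Bigl(\psi'(y)+k\,\frac{\psi(y)f'(y)}{f(y)}-\alpha\,\frac{\psi(t)}{\br t}\bigl(1-\psi(y)^2\bigr)\Bigr)\,>\,0\,,
\end{equation*}
because $t<0$ wherever $\psi(y)<1$. The same holds on $\{s=-R\}$ by symmetry. On the rest of the boundary, the outer normal $n$ satisfies $n_t\ge0$ and $sn_s\ge0$, and the mean curvature is at least $an_t+a_1n_s>0$.

Fix a smooth function $\varphi\colon\RR\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $h\ge0$, let $u=u_{R,h}$ be the solution of \eqref{MSE} in $\Omega_R$ with boundary values $h\varphi(t)$, given by (F5). By uniqueness, $u$ depends only on $(s,y)$ and is even in $s$. By the comparison principle, $0\le u\le h$, and $u$ depends continuously on $h$. Moreover,
\begin{equation}\label{Eout}
u\,\le\,U\qquad\text{on }\overline\Omega_R\cap\{t\ge1\}\,.
\end{equation}
To see this, suppose that $u-U$ has a positive maximum on this set. It is not attained on $\partial\Omega_R$, where $u=0$. It is not attained on $\{t=1\}$, where $\partial_t(u-U)=+\infty$. Nor is it attained in the interior, where $\sM U<0$.

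Inside the tube we use an integral estimate. Put $y_0(s)\df\rho(s)-1$, so that the tube is $\{t<-1\}=\{y<y_0\}$, and let
\begin{equation*}
\hat u(s)\,\df\,4\int_{1/4}^{1/2}u\bigl(s,\xi\rho(s)\bigr)\,\D\xi\,.
\end{equation*}

\begin{lemma}\label{L4.4}
For large $L$ there is a constant $C$, independent of $R$ and $h$, such that
\begin{equation*}
\int_{-R}^R\Bigl(\abs{\hat u'(s)}+\frac1\rho\int_0^{y_0}\abs{u-\hat u}\,m\,\D y\Bigr)\frac{\D s}{\lambda^{Q+1}}\,\le\,C\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $m_0\df y_0^\kappa$ be the value of $m$ on the wall $\{y=y_0\}$. For $0\le y\le y_0$ define
\begin{equation*}
G\,\df\,m-m_0\mathbf 1_{\{y\ge\rho/4\}}\,,\qquad I(s)\,\df\,\int_0^{y_0}G\,\abs{\grad u}\,\D y\,.
\end{equation*}
On $[\rho/4,y_0]$ the function $\log(m/m_0)$ is concave in $y$. It vanishes at $y_0$, and for large $L$ it is at least $\frac\alpha2\log2$ at $y_0-1$ and at $\rho/4$. Hence
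\begin{equation}\label{EL4.4A}
G\,\ge\,c\,m\min\{1,y_0-y\}\,.
\end{equation}
In particular $G\asymp\rho^{Q-2}$ on $[\rho/4,\rho/2]$, and so
\begin{equation}\label{EL4.4B}
\abs{\hat u'}\,\le\,C\rho^{1-Q}I\,.
\end{equation}

On each slice we have
\begin{equation}\label{EL4.4C}
\abs{u(s,y)-\hat u(s)}\,\le\,\int_{\min\{y,\rho/4\}}^{\max\{y,\rho/2\}}\abs{\grad u}(s,y')\,\D y'\,.
\end{equation}
We integrate this against $m\,\D y$ and use Fubini's theorem. If $y'\le\rho/2$, the resulting coefficient of $\abs{\grad u}(s,y')$ is at most $C\rho\,m(s,y')$. If $y'>\rho/2$, it equals $\int_{y'}^{y_0}m\le C(y_0-y')\,m(s,y')$. By \eqref{EL4.4A}, we obtain
\begin{equation}\label{EL4.4D}
\int_0^{y_0}\abs{u-\hat u}\,m\,\D y\,\le\,C\rho I\,.
\end{equation}

Let $X\df\grad u/W$, and let $F(s)\df\int_0^{y_0}(X\cdot\grad s)\,m\,\D y$ be the flux through a cross section of the tube. By evenness, $F(0)=0$. Since $\dv X=0$ and $\abs X\le1$, we have $\abs{F'}\le m_0$. As $\gamma(1+\alpha)>1$, it follows that
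\begin{equation}\label{EL4.4E}
\abs{F(s)}\,\le\,\lambda\rho^\kappa\,=\,o(1)\,\rho^{Q-1}\,.
\end{equation}

Put $\zeta\df\lambda^{-Q-1}$. We multiply $\dv X=0$ by $\zeta(u-\hat u)$ and integrate over $\{\abs s<R,\ y<y_0\}$. The two ends contribute nothing, since $u=\hat u=h$ there. Using $X\cdot\grad u\ge\abs{\grad u}-1$, we get
\begin{multline*}
\iint\zeta\bigl(\abs{\grad u}-1\bigr)m\,\D y\,\D s\,\le\,\int\zeta\,\abs{u(s,y_0)-\hat u}\,m_0\,\D s\\
+\int\zeta\,\abs{\hat u'F}\,\D s+\iint\abs{\zeta'}\,\abs{u-\hat u}\,m\,\D y\,\D s\,.
\end{multline*}
We bound the first term on the right by \eqref{EL4.4C} and move it to the left, where it changes the weight of $\abs{\grad u}$ from $m$ to $G$. The other two terms are $o(1)\int\zeta I$, by \eqref{EL4.4B}, \eqref{EL4.4D}, \eqref{EL4.4E}, and the bound $\rho\abs{\zeta'}\le(Q+1)\lambda^{\gamma-1}\zeta$. Therefore, for large $L$,
\begin{equation*}
\int_{-R}^R\zeta I\,\D s\,\le\,2\iint\zeta\,m\,\D y\,\D s\,\le\,C\int_\RR\lambda^{-Q-1}\rho^{Q-1}\,\D s\,\le\,C\,.
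\end{equation*}
The lemma now follows from \eqref{EL4.4B} and \eqref{EL4.4D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.2}]
Fix $L$ so that Lemmas~\ref{L4.2}--\ref{L4.4} hold. From here on the constants may depend on $L$, but not on $R$.

Since $\hat u(R)=h$, Lemma~\ref{L4.4} shows that $\abs{h-\hat u(0)}\le CR^{Q+1}$. So $\hat u(0)$ is a continuous function of $h$ which vanishes at $h=0$ and tends to infinity with $h$. Choose $h=h_R$ such that $\hat u(0)=1$, and write $u_R$ for the corresponding solution. Then $h_R\le CR^{Q+1}$ and $\hat u_R\le C\lambda^{Q+1}$.

We claim that the family $\{u_R\}$ is locally uniformly bounded. Let $\epsilon>0$ and $\zeta\df e^{-\epsilon\abs s}\varphi(t-3)$. Multiplying the equation by $\zeta u_R$ and integrating over $\Omega_R$, we obtain
\begin{equation*}
\int_{\Omega_R}\zeta\,\abs{\grad u_R}\,\le\,\int_{\Omega_R}\zeta+\int_{\Omega_R}\abs{\grad\zeta}\,u_R+Ch_RR^{Q}e^{-\epsilon R}\,.
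\end{equation*}
The first and third terms on the right are bounded uniformly in $R$. So is the part of the second term over $\{t\le-1\}$, by Lemma~\ref{L4.4}, and the part over $\{t\ge1\}$, by \eqref{Eout}. On $\{\abs t\le1\}$ we have $\abs{\grad\zeta}=\epsilon\zeta$, $m\asymp m_0$, and $u_R\le C\lambda^\sigma+\int_{-1}^1\abs{\grad u_R}\,\D t$. This last part is therefore at most $C_\epsilon+C_2\,\epsilon\int\zeta\abs{\grad u_R}$, with $C_2$ independent of $\epsilon$. Taking $\epsilon=1/(2C_2)$, we conclude that $\int\zeta\abs{\grad u_R}\le C$. Thus, for each $S$, the area of the graph of $u_R$ over $\{\abs s\le S+1,\ t\le3\}$ is bounded uniformly in $R>S+1$.

Let $x$ be a point with $\abs s\le S$ and $t\le1$, and consider the radial segment from $x$ to $\{t=1\}$. By \eqref{Eout}, $u_R$ takes on this segment every integer value between $C\lambda^\sigma$ and $u_R(x)$. The balls of radius $\frac12$ in $M\times\RR$ around the corresponding points of the graph are disjoint. By the monotonicity formula, each of them contains a piece of the graph of area at least $c$. The area bound therefore bounds $u_R(x)$ in terms of $S$. Together with \eqref{Eout}, this proves the claim.

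By (F5), a subsequence of $\{u_R\}$ converges to an entire minimal graph $u\ge0$. It satisfies $\hat u(0)=1$, and $u\le U$ on $\{t\ge1\}$. Since $\inf U=0$, the function $u$ is not constant, and it is positive by the strong maximum principle. The remaining assertions are contained in Lemma~\ref{L4.2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
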